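\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\cD}{\mathcal D}
\newcommand{\sD}{\mathsf D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Onsager islands near Dirac crossings]{Onsager islands near Dirac type crossings\\ in a bounded magnetic field}
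\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 81Q10, 81Q15. Secondary: 35P15, 81Q20}

\begin{abstract}
We add a weak magnetic field $b$, only assumed to be bounded, to a $2d$ periodic Schr\"odinger operator whose Fermi set consists of finitely many conical points. If $0<b_-\le b\le b_+$, the spectrum in a fixed window lies within $\cO(b_+)$ of the energies at which the signed area of a Fermi pocket belongs to one of the intervals $2\pi n[b_-,b_+]$. Both the intervals and the order of the error are optimal. For $b=\epsilon B$, with $B$ any bounded real function, we also determine the limit of the spectrum at the scale $\sqrt\epsilon$. In particular, the error $\sqrt{\kappa\epsilon}+\epsilon$ in a theorem of Cornean, Helffer and Purice becomes $\kappa\sqrt\epsilon+\epsilon$, and we compute the coefficient of $\sqrt\epsilon$.
\end{abstract}

\maketitle

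\section{Introduction.}

A weak constant magnetic field splits the spectrum near a conical crossing of two Bloch bands into narrow islands, the relativistic Landau levels. This paper determines how far these islands can spread when the field is not constant, and which of the gaps between them survive.

\subsection{On Onsager's rule and conical crossings.}

Onsager's rule \cite{On} locates the levels of a Bloch electron in a constant field by quantizing the area enclosed by the Fermi curve. Its mathematical theory goes back to Helffer and Sj\"ostrand \cite{HS1,HS2}. For constant fields, Becker and Zworski \cite{BZ} proved a quantization rule near the Dirac energy of a quantum graph model of graphene; see \cite{BFW} for general $2\times2$ systems.

The closest result to ours is due to Cornean, Helffer and Purice \cite{CHP}. They consider a periodic Schr\"odinger operator with a single conical point at energy $0$, in the field
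\begin{equation}\label{Bek}
b=\epsilon B^\circ+\epsilon\kappa B(x),
\end{equation}
where $B^\circ>0$ is constant and $B$ is bounded with all its derivatives. They show that for small $\epsilon$ and $\kappa$, the spectrum in a window $(-L\sqrt\epsilon,L\sqrt\epsilon)$ is at Hausdorff distance at most
\begin{equation}\label{old}
C_L(\sqrt{\kappa\epsilon}+\epsilon)
\end{equation}
from the Landau levels of a Dirac operator. The dependence on $\kappa$ comes from the general $\frac12$-H\"older continuity of magnetic spectra \cite{CP}. Their later papers \cite{CHP2,CHP3} construct effective magnetic matrices for general Bloch families, without slow variation of the field. For slowly modulated crystals, Meng \cite{Me} constructs quasi-modes from the eigenfunctions of a Landau--Dirac operator.

Here the non-constant part of the field is not treated as a perturbation. We prove a version of Onsager's rule in which the field is replaced by the interval of its values.

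\subsection{The framework.}

\subsubsection{The periodic Hamiltonian.}
Let $\Gamma\subset\R^2$ be a lattice with dual lattice $\Gamma_*$, and put $\mathbb T=\R^2/\Gamma$ and $\mathbb T_*=\R^2/\Gamma_*$. The measure on $\mathbb T$ is normalized to $1$. Given smooth, real, $\Gamma$-periodic potentials $A^\Gamma$ and $V^\Gamma$, we write $D=-i\nabla$ and
\[
H_\Gamma=(D-A^\Gamma)^2+V^\Gamma\ \text{ in }L^2(\R^2),\qquad
\check H(\theta)=(D+\theta-A^\Gamma)^2+V^\Gamma\ \text{ in }L^2(\mathbb T).
\]
The $\check H(\theta)$ are the fibers of $H_\Gamma$ in the Bloch--Floquet--Zak representation.

\subsubsection{The magnetic field.}
For $b\in L^\infty(\R^2;\R)$ we choose a locally bounded $A$ with $\curl A=b$ and set
\[
\Pi=D-A,\qquad H^b=(\Pi-A^\Gamma)^2+V^\Gamma .
\]
The operator $H^b$ is defined by its quadratic form on $\mathscr H^1_A=\{u\in L^2:\Pi u\in L^2\}$. Its spectrum does not depend on the choice of $A$.

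The \emph{lower and upper uniform means} of $B\in L^\infty(\R^2;\R)$ are
\[
m_-(B)=\lim_{R\to\infty}\inf_{x}\frac1{\pi R^2}\int_{|y-x|<R}B(y)\,dy,\qquad
m_+(B)=\lim_{R\to\infty}\sup_{x}\frac1{\pi R^2}\int_{|y-x|<R}B(y)\,dy .
\]
Both limits always exist, see \eqref{means}.

\subsection{Formulation of the main results.}

\begin{hypothesis}\label{H}
The set $\{\theta\in\mathbb T_*:0\in\sigma(\check H(\theta))\}$ consists of $N\ge1$ points $\theta_1,\dots,\theta_N$. For each $j$, the kernel of $\check H(\theta_j)$ has dimension two, and the product of the two eigenvalues of $\check H(\theta)$ close to $0$ has a non-degenerate maximum at $\theta_j$.
\end{hypothesis}

We assume this throughout. The cones may be tilted and anisotropic. The setting of \cite{CHP} is the case $N=1$, with at least one further band below the crossing. Honeycomb potentials have two conical points at the same energy \cite{FW}.

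By Proposition \ref{P-nf} below, there is $\Lambda_0>0$ such that for $0<|E|\le\Lambda_0$ the set $\{\theta:E\in\sigma(\check H(\theta))\}$ is a simple closed curve near $\theta_j$. Let $S_j(E)$ be the area that it encloses, counted with the sign of $E$, and let $S_j(0)=0$. The same proposition gives
\[
S_j=\pi r_j|r_j|,\qquad r_j\in C^\infty([-\Lambda_0,\Lambda_0]),\qquad r_j'>0 .
\]
We call $v_j=1/r_j'(0)$ the Fermi velocity of the $j$-th cone. For $0<b_-\le b_+$ and $n\in\mathbb Z$ we define the \emph{Onsager islands}
\[
I_{j,n}=\big\{E\in[-\Lambda_0,\Lambda_0]:\ S_j(E)\in 2\pi n\,[b_-,b_+]\big\}.
\]
Thus $I_{j,n}=r_j^{-1}(\cL_n)$, where
\[
\cL_n=\sgn(n)\Big[\sqrt{2|n|b_-},\sqrt{2|n|b_+}\Big],\qquad \cL(b_-,b_+):=\bigcup_{n\in\mathbb Z}\cL_n .
\]

\begin{theorem}\label{T-1}
There exist $\Lambda\in(0,\Lambda_0)$ and $h_0,C>0$, depending only on $H_\Gamma$, such that for every measurable field with $0<b_-\le b\le b_+\le h_0$:
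\begin{enumerate}
\item every point of $\sigma(H^b)\cap[-\Lambda,\Lambda]$ lies within $Cb_+$ of some island $I_{j,n}$;
\item for every non-empty island $I_{j,n}\subset[-\Lambda,\Lambda]$, some point of $\sigma(H^b)$ lies within $Cb_+$ of $I_{j,n}$.
\end{enumerate}
\end{theorem}

For every $H_\Gamma$ satisfying Hypothesis \ref{H}, there are fields whose spectrum fills the islands up to $\cO(b_+)$, and the error in (1) cannot be replaced by $o(b_+)$. This is Proposition \ref{P-opt}.

Our second result concerns a fixed profile $B$, which may change sign. With $m_\pm=m_\pm(B)$, put
\[
\Sigma_B=\bigcup_{j=1}^Nv_j\cL_B,\qquad
\cL_B=\begin{cases}\cL(m_-,m_+)&\text{if }m_->0,\\ \cL(-m_+,-m_-)&\text{if }m_+<0,\\ \R&\text{if }m_-\le0\le m_+.\end{cases}
\]

\begin{theorem}\label{T-2}
For every $B\in L^\infty(\R^2;\R)$ we have, locally uniformly in $s\in\R$,
\[
\lim_{\epsilon\searrow0}\ \dist\big(s,\epsilon^{-1/2}\sigma(H^{\epsilon B})\big)=\dist(s,\Sigma_B).
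\]
\end{theorem}

Together they give the sharp form of \eqref{old}. We write $d_{\mathtt H}$ for the Hausdorff distance.

\begin{corollary}\label{C-1}
Let $b$ be given by \eqref{Bek} with $B\in L^\infty(\R^2;\R)$. Let $\Sigma^\circ=\{\pm v_j\sqrt{2nB^\circ}:1\le j\le N,\ n=0,1,\dots\}$, let $0<L\notin\Sigma^\circ$, and put
\[
\Delta(\epsilon,\kappa)=d_{\mathtt H}\Big(\sigma(H^b)\cap(-L\sqrt\epsilon,L\sqrt\epsilon),\ \sqrt\epsilon\,\Sigma^\circ\cap(-L\sqrt\epsilon,L\sqrt\epsilon)\Big).
\]
There exist $\epsilon_L,\kappa_L,C_L>0$ such that for $0<\epsilon\le\epsilon_L$ and $0\le\kappa\le\kappa_L$,
\begin{equation}\label{new}
\Delta(\epsilon,\kappa)\le C_L(\kappa\sqrt\epsilon+\epsilon).
\end{equation}
Moreover, for these $\kappa$ and with $\ell=\max\big(\Sigma^\circ\cap[0,L)\big)$,
\begin{equation}\label{exact}
\lim_{\epsilon\searrow0}\frac{\Delta(\epsilon,\kappa)}{\sqrt\epsilon}=\ell\,\max_\pm\Big|\sqrt{1+\kappa\, m_\pm(B)/B^\circ}-1\Big|.
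\end{equation}
\end{corollary}

Comparing the two results at $\kappa=0$ identifies the set $\sqrt{B^\circ}\sigma(\mathfrak L)$ of \cite{CHP} with $\Sigma^\circ$.

\begin{remark}
Since $I_{j,0}=\{0\}$, the central part of the spectrum has width $\cO(\epsilon)$ for every field \eqref{Bek} with $\kappa\|B\|_\infty<B^\circ$. This reflects the Aharonov--Casher zero modes \cite{AC}.
\end{remark}

\begin{remark}
Suppose that all the $S_j$ coincide, for instance that $N=1$. By Theorem \ref{T-1}, a gap of length at least $c\sqrt{b_+/(n+1)}$ separates the $n$-th part of the spectrum from the next one whenever
\[
1\le n+1\le c\min\big\{b_+/(b_+-b_-),\,1/b_+\big\}.
\]
For \eqref{Bek} with small $\epsilon$ and $\kappa$, this gives at least $c\min(1/\kappa,1/\epsilon)$ gaps. If $m_-(B)>0$, Theorem \ref{T-2} shows that the $n$-th gap of $H^{\epsilon B}$ survives at the scale $\sqrt\epsilon$ if and only if $n\,m_+(B)<(n+1)\,m_-(B)$.
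\end{remark}

\subsection{Some preliminaries and notations.}

\subsubsection{Notations.}
The constants $c,C>0$ depend only on $H_\Gamma$ and on fixed cut-off functions. The number $h\in(0,1]$ is an upper bound for $\|b\|_\infty$, and $\cO(h)$ denotes an operator of norm at most $Ch$. We write $y\wedge z=y_1z_2-y_2z_1$, $y^\perp=(-y_2,y_1)$ and $\bs\cdot w=w_1\sigma_1+w_2\sigma_2$, where the $\sigma_k$ are the Pauli matrices. Scalar products are anti-linear in the first factor.

\subsubsection{Regular fields.}\label{SS-reg}
Fix a radial probability density $\varrho\in C_0^\infty(\R^2)$ and let $\varrho_t=t^{-2}\varrho(\cdot/t)$. The vector field
\[
k_t(x)=\frac{x^\perp}{2\pi|x|^2}\int_{|y|>|x|}\varrho_t(y)\,dy
\]
satisfies $\curl k_t=\delta_0-\varrho_t$ and $\|k_t\|_{L^1}\le Ct$. Hence
\begin{equation}\label{moll}
b-b*\varrho_t=\curl(k_t*b),\qquad \|k_t*b\|_\infty\le Ct\|b\|_\infty .
\end{equation}
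Take $t=1$ and $\lambda=1+\|V^\Gamma\|_\infty$. In suitable gauges, the forms of $H^b+\lambda$ and $H^{b*\varrho}+\lambda$ agree up to a factor $1+\cO(h)$, so their inverses differ by $\cO(h)$. For small $h$, every point of either spectrum in $[-1,1]$ therefore lies within $Ch$ of the other spectrum.

Mollification preserves upper and lower bounds. We may thus work with \emph{regular} fields: $b$ is smooth with bounded derivatives, $|b|\le h$ and $|\nabla b|\le Ch$. For these we use the transverse gauge. Then $\mathscr S(\R^2)$ is dense in $\mathscr H^1_A$ and is a core for $H^b$ and for the Dirac operators below.

\subsubsection{Magnetic kernels.}
We need only the first step of gauge covariant perturbation theory \cite{CN,Ne,MP}. Let $\mathcal K$ be the class of operators with a smooth, possibly matrix valued, kernel satisfying
\[
|\partial^\alpha_{x,y}K(x,y)|\le C_{\alpha,m}(1+|x-y|)^{-m}\qquad\text{for all }\alpha,m.
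\]
For a regular field, $K^b$ is the operator with kernel $\exp\big(i\int_{[y,x]}A\big)K(x,y)$. It preserves $\mathscr S$, and $(K^b)^*=(K^*)^b$.

\begin{lemma}\label{L-calc}
Uniformly for $K,K'$ in bounded subsets of $\mathcal K$, we have $\|K^b\|\le C$ and
\[
K^bK'^{\,b}=(KK')^b+\cO(h),\qquad \Pi_kK^b=(D_kK)^b+\cO(h),\qquad H^bK^b=(H_\Gamma K)^b+\cO(h).
\]
The same holds with $\Pi_k$ and $H^b$ acting on the right.
\end{lemma}

\begin{proof}
By Stokes' theorem, the phases in $K^b(x,z)K'^{\,b}(z,y)$ and in $(KK')^b(x,y)$ differ by a flux of modulus at most $h|x-z||z-y|$. Commuting $\Pi$ through the phase of $K^b$ turns it into $D_x-a(x,y)$, where
\[
a(x,y)=(x-y)^\perp\int_0^1t\,b(y+t(x-y))\,dt,\qquad |a|+|\operatorname{div}_xa|\le Ch|x-y|.
\]
Schur's test gives all the estimates. The last assertion follows by taking adjoints.
\end{proof}

Let $W(y)=e^{iy\cdot\Pi}$, so that $(W(y)u)(x)=\exp\big(-i\int_{[x,x+y]}A\big)u(x+y)$. For $f\in C_0^\infty(\R^2)$ we write $f(\xi)=\int\check f(y)e^{iy\cdot\xi}dy$ and
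\[
\Op(f):=f(D)^b=\int\check f(y)W(y)\,dy,\qquad |f|_1:=\int|y|\,|\check f(y)|\,dy .
\]
Since $\|(W(y)-1)u\|\le|y|\,\|\Pi u\|$, we have
\begin{equation}\label{first}
\|(\Op(f)-f(0))u\|\le|f|_1\|\Pi u\|.
\end{equation}

\subsection{The main steps of the proofs.}
\begin{description}
\item[Step 1] For each energy $E$, an \emph{area preserving} change of the quasi-momentum turns the local $2\times2$ Hamiltonian into an exact Dirac symbol (Section \ref{S-nf}).
\item[Step 2] We quantize the new momenta. Because area is preserved, their commutator is $ib$ up to a small relatively bounded error (Section \ref{S-eff}).
\item[Step 3] The resulting Dirac operators describe $\sigma(H^b)$ up to $\cO(h)$. Only local Bloch frames enter, so no Wannier functions are needed (Section \ref{S-red}).
\item[Step 4] A commutation argument (Appendix \ref{A-ladder}) locates the spectrum of these operators and proves Theorem \ref{T-1} (Section \ref{S-end}).
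\item[Step 5] A gap inside $\Sigma_B$ would force two different Hall conductances to be equal (Appendix \ref{A-Hall}). This gives Theorem \ref{T-2} (Section \ref{S-lim}). Optimality is proved in Section \ref{S-opt}.
\end{description}

\section{The local Hamiltonian and its normal form.}\label{S-nf}

For $\xi$ near $0$, choose a smooth orthonormal frame $\varphi_j(\xi)=(\varphi_{j,1}(\xi),\varphi_{j,2}(\xi))$ of the spectral subspace of $\check H(\theta_j+\xi)$ belonging to the two eigenvalues near $0$. It is smooth in $(\xi,x)$ by elliptic regularity. Viewing it as a row vector, we have
\begin{equation}\label{frame}
\check H(\theta_j+\xi)\varphi_j(\xi)=\varphi_j(\xi)M_j(\xi).
\end{equation}
The matrix $M_j$ is smooth and Hermitian, $M_j(0)=0$, and $\det M_j$ has a non-degenerate maximum at $0$. We drop the index $j$ when only one cone is involved.

The next result is related to the normal forms of \cite{BD,CdV} and to the isochore Morse lemma \cite{CV}. We prove the precise version that we need.

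\begin{proposition}\label{P-nf}
There exist a disc $U$ centered at $0$, a number $\Lambda_0>0$, a matrix $G\in SL_2(\R)$ and, depending smoothly on $E\in[-\Lambda_0,\Lambda_0]$,
\[
r(E)\in\R,\qquad \xi_E\in U,\qquad f_E\in C_0^\infty(\R^2;\R^2),\qquad T_{1,E},T_{2,E}\in C^\infty(U;GL_2(\mathbb C)),
\]
with the following properties, where $\Phi_E(\xi)=G(\xi+f_E(\xi))$.
\begin{enumerate}
\item $r(0)=0$, $r'>0$ and $\xi_0=0$.
\item The $f_E$ are supported in a fixed compact set, $f_E(0)=0$, $f_0'(0)=0$ and $|f_E|_1\le1/2$.
\item $\Phi_E$ is a diffeomorphism of $\R^2$ with Jacobian $1$.
\item For $\xi\in U$,
\begin{equation}\label{nf}
T_{1,E}(\xi)\,(M(\xi)-E)\,T_{2,E}(\xi)=\bs\cdot\Phi_E(\xi-\xi_E)-r(E).
\end{equation}
\end{enumerate}
In particular, the Fermi curve is $\{|\Phi_E(\xi-\xi_E)|=|r(E)|\}$ and encloses the area $\pi r(E)^2$.
\end{proposition}

\begin{proof}
We shrink $U$ and $\Lambda_0$ whenever necessary.

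\noindent\textbf{Step 1: the matrix structure.}
Write $M(\xi)=\xi_1X_1(\xi)+\xi_2X_2(\xi)$ with smooth Hermitian $X_k$. The determinant is a Lorentzian quadratic form on Hermitian matrices. Its polar form $q$ satisfies $q(Z,X)=\frac12\det Z\,\tr(Z^{-1}X)$ for invertible $Z$. By Hypothesis \ref{H}, $X_1$ and $X_2$ span a plane on which $q$ is negative definite. We can therefore decompose the identity matrix smoothly as
\[
1=c_1X_1+c_2X_2+X_0,\qquad q(X_0,X_1)=q(X_0,X_2)=0 .
\]
Then $\frac12\tr X_0=q(1,X_0)=\det X_0=1-\det(c_1X_1+c_2X_2)\ge1$, so $X_0$ is positive definite.

The matrices $X_0^{-1/2}X_kX_0^{-1/2}$, $k=1,2$, are traceless and linearly independent. Orthonormalize them and lift the resulting rotation from $SO(3)$ to $V(\xi)\in SU(2)$. With $T=X_0^{-1/2}V$ we obtain
\[
T^*X_0T=1,\qquad T^*(\zeta_1X_1+\zeta_2X_2)T=\bs\cdot Y(\xi)\zeta\quad(\zeta\in\R^2),
\]
where $Y$ is a smooth real matrix with $\det Y>0$. Hence
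\[
T^*(M-E)T=\bs\cdot w_E(\xi)-E,\qquad w_E(\xi)=Y(\xi)\big(\xi-Ec(\xi)\big).
\]
The map $w_E$ is an orientation preserving local diffeomorphism. Put $\xi_E=w_E^{-1}(0)$.

\noindent\textbf{Step 2: the area.}
Identify the $w$-plane with $\mathbb C$, and let $J(w)>0$ be the Jacobian of $w_E^{-1}$. Define the following smooth functions of $(E,w)$:
\[
\bar J(w)=\frac1{2\pi}\int_0^{2\pi}J(e^{it}w)\,dt,\quad
\alpha(w)=\frac1{2\pi\bar J(w)}\int_0^{2\pi}tJ(e^{it}w)\,dt,\quad
\gamma(w)=\Big(\int_0^12t\bar J(tw)\,dt\Big)^{1/2}.
\]
In polar coordinates $w=\rho e^{i\phi}$, the functions $\bar J$ and $\gamma$ are radial, $\partial_\rho(\rho^2\gamma^2/2)=\rho\bar J$, and $1+\partial_\phi\alpha=J/\bar J$. So $\Theta_E(w)=\gamma e^{i\alpha}w$ has Jacobian $J$, and $\Theta_E\circ w_E$ has Jacobian $1$.

By Whitney's theorem on even functions, $\gamma(w)=g(E,|w|^2)$ with $g$ smooth and positive. Put $r(E)=Eg(E,E^2)$, which satisfies (1), and
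\[
Z=\gamma+E\,\frac{g(E,|w|^2)-g(E,E^2)}{|w|^2-E^2}\,(\bs\cdot w+E).
\]
This matrix is smooth, and it is invertible for small $E$. We have
\[
Z(\bs\cdot w-E)=\gamma\,\bs\cdot w-r(E),\qquad e^{-i\alpha\sigma_3/2}(\bs\cdot w)e^{i\alpha\sigma_3/2}=\bs\cdot(e^{i\alpha}w).
\]
Take $T_{1,E}=e^{-i\alpha\sigma_3/2}ZT^*$ and $T_{2,E}=Te^{i\alpha\sigma_3/2}$, evaluated at $w=w_E(\xi)$. Then \eqref{nf} holds with $\Phi_E$ replaced by the local area preserving map $\Psi_E(\xi)=\Theta_E(w_E(\xi_E+\xi))$, which fixes $0$.

\noindent\textbf{Step 3: the extension.}
Let $G=\Psi_0'(0)$. As $(t,E)\to0$, the maps $\xi\mapsto\eta=t^{-1}G^{-1}\Psi_E(t\xi)$ tend to the identity in $C^\infty$ on compact sets. The form $\eta_2d\eta_1+\xi_1d\xi_2$ is closed on their graphs. They are therefore given, for $|(\eta_1,\xi_2)|<3$, by
\[
\xi_1=\eta_1+\partial_2s(\eta_1,\xi_2),\qquad \eta_2=\xi_2+\partial_1s(\eta_1,\xi_2),\qquad s(0)=0,
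\]
where $s\to0$ in $C^\infty$. Multiply $s$ by a fixed cut-off supported in the disc of radius $2$ and equal to $1$ on the unit disc. The same equations now define an area preserving diffeomorphism $\mathrm{id}+\tilde f$ of $\R^2$. It agrees with the previous map for $|\xi|<1/2$, and $\tilde f\to0$ in $C_0^\infty$. Fix $t>0$ and $\Lambda_0$ so small that $|\tilde f|_1\le1/2$, and put $f_E=t\tilde f(\cdot/t)$. Since $|f_E|_1=|\tilde f|_1$, all the assertions follow.
\end{proof}

\section{The effective Dirac operators.}\label{S-eff}

In this section $b$ is regular and may change sign. Define
\[
\widetilde\Pi=G\big(\Pi+\Op(f_E)\big),\qquad Q=\widetilde\Pi_1+i\widetilde\Pi_2,\qquad
\cD_E=\bs\cdot\widetilde\Pi=\begin{pmatrix}0&Q^*\\Q&0\end{pmatrix},\qquad \sD=\bs\cdot G\Pi .
\]
The operator $\sD$ is a usual magnetic Dirac operator in linear coordinates, and is self-adjoint on $\mathscr H^1_A$. The operator $\cD_E$ is a bounded symmetric perturbation of $\sD$, so both $Q$ and $Q^*$ have domain $\mathscr H^1_A$. We write $\cD_{j,E}$ and $\sD_j^b$ when needed.

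\subsection{The commutator of the new momenta.}

\begin{lemma}\label{L-comm}
We have $[\widetilde\Pi_1,\widetilde\Pi_2]=i\tilde b$ on $\mathscr S$, where $\tilde b$ is a self-adjoint operator with $\|\tilde b\|\le Ch$. If $\delta\ge\sup b-\inf b$, then
\begin{equation}\label{comm}
|\langle u,(\tilde b-b)u\rangle|\le C\delta\,\|\Pi u\|\,\|u\|+Ch^2\|u\|^2,\qquad u\in\mathscr H_A^1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\det G=1$, the matrix $G$ does not affect the commutator. We have $[\Pi_1,\Pi_2]=ib$ and $W(p)\,b\,W(-p)=b(\cdot+p)$. Duhamel's formula gives
\[
[\Pi_1,W(y)]=-y_2\,b_yW(y),\qquad [\Pi_2,W(y)]=y_1\,b_yW(y),\qquad b_y=\int_0^1b(\cdot+ty)\,dt .
\]
Next, $W(y)W(z)=e^{-i\phi}W(y+z)$, where $\phi(x)$ is the flux through the oriented triangle with vertices $x,\,x+y,\,x+y+z$. Expanding the exponential, we get
\[
[W(y),W(z)]=-i(y\wedge z)\,b_{y,z}W(y+z)+\cO(h^2|y|^2|z|^2),\qquad b_{y,z}=\int_0^1\!\!\int_0^1b(\cdot+sy+tz)\,ds\,dt .
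\]
With $f=f_E=(f_1,f_2)$, it follows that
\begin{align*}
\tilde b-b&=\int iy\cdot\check f(y)\,b_yW(y)\,dy-\iint(y\wedge z)\check f_1(y)\check f_2(z)\,b_{y,z}W(y+z)\,dy\,dz+\cO(h^2)\\
&=\int b(\cdot+p)W(q)\,d\nu(p,q)+\cO(h^2).
\end{align*}
Here $\nu$ is a complex measure on $\R^4$, independent of $b$, with $\int(1+|p|+|q|)\,d|\nu|\le C$. This proves $\|\tilde b\|\le Ch$. Moreover, for every $\xi$,
\[
\int e^{iq\cdot\xi}d\nu(p,q)=\operatorname{div}f(\xi)+\det f'(\xi)=\det(1+f'(\xi))-1=0,
\]
because $\Phi_E$ preserves area. So the $q$-marginal of $\nu$ vanishes, and we may replace $b$ by $\beta=b-\inf b$ in the integral. Finally,
\[
\langle u,\beta(\cdot+p)W(q)u\rangle=\langle W(-p)u,\beta\, W(-p)W(q)u\rangle
\]
differs from $\langle u,\beta u\rangle$ by at most $\delta(2|p|+|q|)\|\Pi u\|\|u\|$. As $\int d\nu=0$, this gives \eqref{comm}.
\end{proof}

By Lemma \ref{L-comm},
\begin{equation}\label{QQ}
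\|Qu\|^2=\|\widetilde\Pi u\|^2-\langle u,\tilde bu\rangle,\qquad \|Q^*u\|^2=\|\widetilde\Pi u\|^2+\langle u,\tilde bu\rangle .
\end{equation}
By \eqref{first} and Proposition \ref{P-nf}(2), $\|\widetilde\Pi u\|$ is comparable to $\|\Pi u\|$. Hence, for $X\in\{Q,\cD_E,\sD\}$,
\begin{equation}\label{ell}
\|Xu\|\le C\|\Pi u\|,\qquad \|\Pi u\|\le C\big(\|Xu\|+\sqrt h\,\|u\|\big).
\end{equation}
Applying \eqref{first} to $f_E-f_{E'}$, we also get
\begin{equation}\label{lip}
\|(\cD_E-\cD_{E'})u\|\le C|E-E'|\,\|\Pi u\|.
\end{equation}

\subsection{Comparison with the linear operator.}

\begin{lemma}\label{L-lin}
Let $X$ be one of the operators $\cD_E$, $\sD$, and let $X'$ be the other. If $s\in\sigma(X)\cap[-1,1]$, then $\dist(s,\sigma(X'))\le C(s^2+E^2+h)$.
\end{lemma}

\begin{proof}
Taylor's formula gives $|\langle u',(W(y)-1-iy\cdot\Pi)u\rangle|\le|y|^2\|\Pi u'\|\|\Pi u\|$. Since $f_E(0)=0$ and $|f_E'(0)|\le C|E|$, we obtain
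\[
|\langle u',(X-X')u\rangle|\le C\big(|E|\,\|u'\|+\|\Pi u'\|\big)\|\Pi u\| .
\]
Let $\tau=|s|+|E|+\sqrt h$ and choose a unit vector with $\|(X-s)u\|\le\tau^2$. By \eqref{ell}, $\|\Pi u\|\le C\tau$ and $\|X'u\|\le C_1\tau$. The spectral projection $p$ of $X'$ for $[-2C_1\tau,2C_1\tau]$ therefore satisfies $\|pu\|^2\ge3/4$. We may assume $s\notin\sigma(X')$ and put $u'=(X'-s)^{-1}pu$. Then $\|\Pi u'\|\le C\tau\|u'\|$ by \eqref{ell}, and
\[
\tfrac34\le\langle u',(X'-s)u\rangle\le C\tau^2\|u'\|\le C\tau^2/\dist(s,\sigma(X')).\qedhere
\]
\end{proof}

\section{The reduction of the magnetic Hamiltonian.}\label{S-red}

Put $d(E)=\dist(E,\sigma(H^b))$ and $d_j(E)=\dist(r_j(E),\sigma(\cD_{j,E}))$.

\begin{proposition}\label{P-red}
There is $c_0>0$ such that for regular fields with $h\le c_0$ and for $|E|\le c_0$:
\begin{enumerate}
\item if $d_j(E)\le c_0$, then $d(E)\le C(d_j(E)+h)$;
\item if $d(E)\le c_0$, then $\min_jd_j(E)\le C(d(E)+h)$.
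\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: intertwining operators.}
Take the same disc $U$ for all cones, so small that the sets $\theta_j+U$ embed disjointly in $\mathbb T_*$. For a $2\times2$ matrix function $a\in C_0^\infty(U)$, define $J_j[a]:L^2(\R^2;\mathbb C^2)\to L^2(\R^2)$ by
\[
(J_j[a]v)(x)=\frac1{2\pi}\int e^{i(\theta_j+\xi)\cdot x}\varphi_j(\xi,x)\,a(\xi)\,\hat v(\xi)\,d\xi ,
\]
where $\hat v$ is the unitary Fourier transform. Integration by parts in $\xi$ shows that $J_j[a]\in\mathcal K$. By \eqref{frame} and the unitarity of the Bloch--Floquet--Zak transform,
\[
H_\Gamma J_j[a]=J_j[M_ja],\qquad J_j[a]^*J_j[a']=(a^*a')(D).
\]
Likewise, $J_j[a]J_j[a']^*$ is periodic, with fiber $\varphi_jaa'^*\varphi_j^*$ at $\theta_j+\xi$ and fiber $0$ outside $\theta_j+U$.

Fix a real $\chi\in C_0^\infty(U)$ equal to $1$ near $0$. With the objects of Proposition \ref{P-nf} for the $j$-th cone, put
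\[
F_j=J_j[\chi T_{2,E}],\qquad \widetilde F_j=J_j[\chi T_{1,E}^{-1}],\qquad Y_j=e^{i\xi_E\cdot x}\big(\cD_{j,E}-r_j(E)\big)e^{-i\xi_E\cdot x}.
\]
By \eqref{nf}, $(H_\Gamma-E)F_j=\widetilde F_j\big(\bs\cdot\Phi_E(D-\xi_E)-r_j(E)\big)$. The last factor is a first order operator with constant coefficients plus an element of $\mathcal K$, and $Y_j$ is its magnetic version. Lemma \ref{L-calc} gives, on $\mathscr S$ and uniformly in $E$,
\begin{equation}\label{inter}
(H^b-E)F_j^b=\widetilde F_j^bY_j+\cO(h),\qquad Y_j(\widetilde F_j^b)^*=(F_j^b)^*(H^b-E)+\cO(h).
\end{equation}
It remains to bound $F_j^b$ and $(\widetilde F_j^b)^*$ from below on approximate eigenvectors.

\noindent\textbf{Step 2: proof of (1).}
Choose a unit vector $v\in\mathscr S$ with $\|Y_jv\|\le d_j(E)+h$. By \eqref{ell} and $|\xi_E|\le C|E|$, we have $\|\Pi v\|\le C\sqrt{c_0}$. For small $c_0$, \eqref{first} then gives $\|\Op(\chi^2)v\|\ge1/2$. Since
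\[
\Op(\chi^2)=\big(J_j[\chi(T_{2,E}^{-1})^*]^*\big)^bF_j^b+\cO(h),
\]
we get $\|F_j^bv\|\ge c$. The first identity in \eqref{inter} proves (1).

\noindent\textbf{Step 3: proof of (2).}
Choose a unit vector $u\in\mathscr S$ with $\|(H^b-E)u\|\le d(E)+h$. Then $\|H^bu\|\le3c_0\le1$, and so $\|\Pi u\|\le C$. By \eqref{first} we can fix $t>0$, independently of $c_0$, such that $S=\chi(tD)\in\mathcal K$ satisfies $\|S^bu\|\ge1/2$.

The operator $J_j[\chi T_{1,E}^*]\widetilde F_j^*$ has fibers $\chi^2\varphi_j\varphi_j^*$. Therefore
\[
1=\sum_jJ_j[\chi T_{1,E}^*]\widetilde F_j^*+RH_\Gamma,
\]
where $R$ is the periodic self-adjoint operator with fibers $\big(1-\sum_j\chi^2\varphi_j\varphi_j^*\big)\check H(\theta)^{-1}$. Near $\theta_j$ this fiber is the reduced resolvent, and away from these points $\check H(\theta)$ is invertible. So the fibers are smooth in $\theta$ as operators on every Sobolev space of $\mathbb T$, and $R$ is continuous on $\mathscr S$. As $R$ commutes with $\Gamma$-translations, it follows that $RS\in\mathcal K$, and hence $SR=(RS)^*\in\mathcal K$.

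Multiply the last identity by $S$ and apply Lemma \ref{L-calc}:
\[
\tfrac12\le\|S^bu\|\le C\sum_j\|(\widetilde F_j^b)^*u\|+C\|H^bu\|+Ch .
\]
For small $c_0$ there is thus some $j$ with $\|(\widetilde F_j^b)^*u\|\ge c$. The second identity in \eqref{inter} proves (2).
\end{proof}

\begin{corollary}\label{C-Dirac}
There is $c_1>0$ with the following property. Let $b\in L^\infty(\R^2;\R)$ with $\|b\|_\infty\le h\le c_1$. If $E\in[-c_1,c_1]$ belongs to one of the sets $\sigma(H^b)$ and $\bigcup_jv_j\sigma(\sD_j^b)$, then it lies within $C(E^2+h)$ of the other.
\end{corollary}

\begin{proof}
For regular fields, combine Proposition \ref{P-red}, Lemma \ref{L-lin} and $|v_jr_j(E)-E|\le CE^2$. By Paragraph \ref{SS-reg}, replacing $b$ by $b*\varrho$ moves both sets by $\cO(h)$ near $0$.
\end{proof}

\section{End of the proof of Theorem \ref{T-1}.}\label{S-end}

By Paragraph \ref{SS-reg} we may assume that $b$ is regular. Put $h=b_+$, $\delta=b_+-b_-$, $\cL=\cL(b_-,b_+)$ and $e_j=r_j^{-1}$. We take $\Lambda$ and then $h_0$ small enough.

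\subsection{The spectrum of the effective operators.}

For $\sD$, the identities \eqref{QQ} hold with $G\Pi$ and $b$ in place of $\widetilde\Pi$ and $\tilde b$. Lemma \ref{L-ladder} applies with $a=0$ and shows that
\begin{equation}\label{exactladder}
\sigma(\sD)\subset\cL,\qquad \pm\sqrt{\mu_k}\in\sigma(\sD)\ \text{ for a sequence with }\mu_0=0,\ \ \mu_{k+1}-\mu_k\in[2b_-,2b_+].
\end{equation}

\begin{lemma}\label{L-nl}
There are $\tau_0,C>0$ with the following property. Suppose that $b_-\ge h/16$ and $\sqrt h\le\tau\le\tau_0$. Put $\eta=C(\delta\tau+h^2)$ and $\beta_\pm=b_\pm\pm\eta$. Then $\eta<b_-$, and for $|E|\le\Lambda_0$:
\begin{enumerate}
\item $\sigma(\cD_E)\cap[-2\tau,2\tau]\subset\cL(\beta_-,\beta_+)$;
\item $\pm\sqrt{\mu_k}\in\sigma(\cD_E)$ for a finite sequence with $\mu_0=0$ and $\mu_{k+1}-\mu_k\in[2\beta_-,2\beta_+]$, whose last term exceeds $4\tau^2$.
\end{enumerate}
\end{lemma}

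\begin{proof}
By \eqref{comm} and \eqref{ell},
\[
|\langle u,(\tilde b-b)u\rangle|\le C\delta\tau^{-1}\|Qu\|^2+C(\delta\tau+h^2)\|u\|^2 .
\]
In view of \eqref{QQ}, assumption \eqref{A-hyp} holds with $a=C\delta/\tau\le C\tau_0$ and $c_\pm=b_\pm\pm C(\delta\tau+h^2)$. Since $0\in\sigma(\sD)$, \eqref{ell} gives $\inf\sigma(Q^*Q)\le C_2h$ for some constant $C_2\ge4$. Take $T=C_2\tau^2$, so that $aT\le C\delta\tau$. We have $\delta\tau+h^2\le2h\tau_0$, which is much smaller than $b_-$ if $\tau_0$ is small. Lemma \ref{L-ladder} now gives the result.
\end{proof}

\subsection{Proof of assertion (1).}

Let $E\in\sigma(H^b)\cap[-\Lambda,\Lambda]$. By Proposition \ref{P-red}, there are $j$ and $s\in\sigma(\cD_{j,E})$ with $|s-r_j(E)|\le Ch$. It suffices to prove that $\dist(s,\cL)\le Ch$. Both $\cL$ and $\sigma(\cD_{j,E})$ are symmetric, so we may suppose $0<s\notin\cL$. Then
\[
2nb_+<s^2<2(n+1)b_-\qquad\text{for some }n\ge0 .
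\]

If $n=0$, then $s^2+E^2\le Ch$, and we conclude by Lemma \ref{L-lin} and \eqref{exactladder}.

If $n\ge1$, these inequalities give $(n+1)\delta<h$ and $(n+1)h<s^2$. In particular $b_->h/2$, and Lemma \ref{L-nl} applies with $\tau=s$. It shows that $s^2\le2n\beta_+$ or $s^2\ge2(n+1)\beta_-$. So $s^2$ lies within
\[
2(n+1)\eta\le C\big((n+1)\delta s+(n+1)h^2\big)\le Chs
\]
of $2nb_+$ or of $2(n+1)b_-$. Dividing by $s$ gives $\dist(s,\cL)\le Ch$.

\subsection{Proof of assertion (2).}

We treat $n\ge0$; for $n<0$ one uses the negative square roots. Put $\tau=\sqrt{2nh}$. The assumption implies $r_j(I_{j,n})=\cL_n$ and $\tau\le C\Lambda$.

\noindent\textbf{Case 1: $n\le1$.}
By \eqref{exactladder} there is $s\in\sigma(\sD_j^b)\cap\cL_n$, and $s^2\le2h$. Corollary \ref{C-Dirac} and $|e_j(s)-v_js|\le Cs^2$ give $d(e_j(s))\le Ch$.

\noindent\textbf{Case 2: $n\ge2$ and $b_-<h/16$.}
Here $\cL_n\supset[\tau/4,\tau]$. The steps in \eqref{exactladder} are at most $2h\le\tau^2/2$, so some $s\in\sigma(\sD_j^b)$ lies in $[\tau/2,\sqrt3\,\tau/2]$. By Corollary \ref{C-Dirac}, a point of $\sigma(H^b)$ lies within $C\tau^2$ of $e_j(s)$. For small $\Lambda$ this point belongs to $I_{j,n}$.

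\noindent\textbf{Case 3: $n\ge2$ and $b_-\ge h/16$.}
Apply Lemma \ref{L-nl}(2) at the energy $E_0=e_j(\tau)$. We claim that some $\mu_k$ lies within $Ch\tau$ of the interval
\[
\mathcal J=[2nb_-,\tau^2]\cap[\tau^2-2h,\tau^2].
\]
If $n\delta\le h$, then $\mathcal J=[2nb_-,2nb_+]$, and $\mu_n$ lies within $2n\eta\le Ch\tau$ of it. If $n\delta>h$, then $\mathcal J=[\tau^2-2h,\tau^2]$, and the last $\mu_k\le\tau^2$ lies within $2\eta\le Ch\tau$ of it.

Hence there are $s\in\sigma(\cD_{j,E_0})$ and $s'\in\cL_n$ with $|s-s'|\le Ch$ and $|s'-\tau|\le2h/\tau$. The energy $E=e_j(s')\in I_{j,n}$ satisfies $|E-E_0|\le Ch/\tau$. Choose a unit vector with $\|(\cD_{j,E_0}-s)u\|\le h$. By \eqref{ell}, $\|\Pi u\|\le C\tau$, and \eqref{lip} gives $\|(\cD_{j,E}-s')u\|\le Ch$. Thus $d_j(E)\le Ch$, and $d(E)\le Ch$ by Proposition \ref{P-red}. \qed

\section{The limit of the rescaled spectrum.}\label{S-lim}

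\subsection{The uniform means.}
Let $g,g'$ be probability densities and $g_R=R^{-2}g(\cdot/R)$. By continuity of translations in $L^1$, $\|g_R*g'-g_R\|_{L^1}\to0$ as $R\to\infty$. Therefore $\limsup_R\sup(B*g_R)\le\sup(B*g')$, and
\begin{equation}\label{means}
\lim_{R\to\infty}\sup(B*g_R)=\inf_{g'}\sup(B*g').
\end{equation}
The limit thus exists and does not depend on $g$, so it equals $m_+(B)$. The same argument applies to $m_-(B)=-m_+(-B)$.

\subsection{Proof of Theorem \ref{T-2}.}
Fix $j$. The change of variables $x=\epsilon^{-1/2}G_j^{T}x'$ turns $\epsilon^{-1/2}\sD_j^{\epsilon B}$ into the standard operator $\bs\cdot\Pi$ with the field $B_\epsilon=B(\epsilon^{-1/2}G_j^T\,\cdot)$. Let $\mathcal S_\epsilon$ be its spectrum. We show that $\mathcal S_\epsilon\to\cL_B$, in the sense that
\begin{enumerate}
\item[(a)] every limit of points $s_k\in\mathcal S_{\epsilon_k}$, with $\epsilon_k\to0$, belongs to $\cL_B$;
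\item[(b)] $\dist(s,\mathcal S_\epsilon)\to0$ for every $s\in\cL_B$.
\end{enumerate}
By Corollary \ref{C-Dirac}, the same two properties then hold for $\epsilon^{-1/2}\sigma(H^{\epsilon B})$ and $\Sigma_B$. They imply pointwise convergence of the distance functions. These functions are $1$-Lipschitz, so the convergence is locally uniform.

For fixed $t>0$, let $\beta_\epsilon=B_\epsilon*\varrho_t$. By \eqref{moll}, the spectrum of $\bs\cdot\Pi$ with the field $\beta_\epsilon$ is at Hausdorff distance at most $Ct\|B\|_\infty$ from $\mathcal S_\epsilon$. Each derivative of $\beta_\epsilon$ is bounded uniformly in $\epsilon$. By \eqref{means},
\[
\inf\beta_\epsilon\to m_-,\qquad\sup\beta_\epsilon\to m_+ .
\]

If $m_->0$, Lemma \ref{L-ladder} with $a=0$ places the spectrum for $\beta_\epsilon$ in $\cL(\inf\beta_\epsilon,\sup\beta_\epsilon)$ when $\epsilon$ is small. Since $t$ is arbitrary, (a) follows. The case $m_+<0$ reduces to this one by complex conjugation. In the remaining case $\cL_B=\R$.

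For (b), let $g$ be the standard Gaussian density. By \eqref{means}, $\sup(\beta_\epsilon*g)\ge m_+$. Choose $x^+_\epsilon$ with $(\beta_\epsilon*g)(x_\epsilon^+)\ge m_+-\epsilon$. Any locally uniform subsequential limit $\beta$ of $\beta_\epsilon(x_\epsilon^++\cdot)$ satisfies $\beta\le m_+$ and $\int\beta g\ge m_+$, so $\beta\equiv m_+$. By the Arzel\`a--Ascoli theorem, and by the same argument for $m_-$, we obtain
\[
\beta_\epsilon(x_\epsilon^\pm+\cdot)\to m_\pm\qquad\text{locally uniformly.}
\]

Suppose that $s\ne0$ stays at a positive distance from $\mathcal S_\epsilon$ along a sequence $\epsilon\to0$. The spectrum of $\bs\cdot\Pi$ is symmetric. So if $t$ is small, the operators $Q^*Q=\Pi^2-\beta_\epsilon$ have a common gap around $s^2$ along this sequence. Lemma \ref{L-Hall} gives $m_-m_+>0$ and an integer $n\ge0$ with $2n|m_\pm|<s^2<2(n+1)|m_\pm|$ for both signs. Hence $s\notin\cL_B$, which proves (b) for $s\ne0$.

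If $\cL_B=\R$, the case $s=0$ follows by letting $s\to0$. Otherwise, Lemma \ref{L-ladder} shows that $0$ is in the spectrum for $\beta_\epsilon$ when $\epsilon$ is small, and we let $t\to0$. \qed

\subsection{Proof of Corollary \ref{C-1}.}
Apply Theorem \ref{T-1} with $b_\pm=\epsilon(B^\circ\pm\kappa\|B\|_\infty)$. Only a bounded number of islands come near the window. Each of them lies within $C_L(\kappa\sqrt\epsilon+\epsilon)$ of the point $\sgn(n)v_j\sqrt{2|n|\epsilon B^\circ}$. These points stay at a distance of order $\sqrt\epsilon$ from the ends of the window, and \eqref{new} follows.

The limit set of Theorem \ref{T-2} for the profile $B^\circ+\kappa B$ is
\[
\bigcup_{\lambda\in\Sigma^\circ}\lambda\Big[\sqrt{1+\kappa\,m_-(B)/B^\circ},\ \sqrt{1+\kappa\,m_+(B)/B^\circ}\Big].
\]
For small $\kappa$ it avoids $\pm L$, and each of its intervals in $(-L,L)$ is close to its own $\lambda$ compared with the spacing of $\Sigma^\circ\cap(-L,L)$. This gives \eqref{exact}. \qed

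\section{Optimality of Theorem \ref{T-1}.}\label{S-opt}

\begin{proposition}\label{P-opt}
Let $H_\Gamma$ be any operator satisfying Hypothesis \ref{H}.
\begin{enumerate}
\item For all $0<b_-\le b_+\le h_0$, there is a field $b_-\le b\le b_+$ such that every point of every set $I_{j,n}\cap(-\Lambda,\Lambda)$ lies within $Cb_+$ of $\sigma(H^b)$.
\item There is a smooth periodic $B$ with $1/2\le B\le3/2$ such that, for small $c>0$,
\[
\limsup_{\epsilon\searrow0}\ \epsilon^{-1}\max\big\{|E|:E\in\sigma(H^{\epsilon B}),\ |E|\le c\sqrt\epsilon\big\}>0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose $b$ such that, for each $\beta$ in a countable dense subset of $[b_-,b_+]$, we have $b=\beta$ on arbitrarily large discs. Compactly supported approximate eigenvectors of $H^\beta$ can be moved into these discs by lattice translations and gauge transformations. So $\sigma(H^\beta)\subset\sigma(H^b)$, and we apply Theorem \ref{T-1}(2) to the constant fields $\beta$.

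(2) \textbf{Step 1: a quasi-mode.}
We work at the first cone. Put $\mathbf e=T_{2,0}(0)(1,0)^T$, $\Pi^\Gamma=D-A^\Gamma$, $L_k=\partial_kM(0)$ and
\[
\psi=e^{i\theta_1\cdot x}\varphi(0)\mathbf e,\qquad \psi_k=e^{i\theta_1\cdot x}\partial_{\xi_k}\varphi(0)\mathbf e,\qquad \mathbf j=2\operatorname{Re}(\bar\psi\,\Pi^\Gamma\psi).
\]
The current $\mathbf j$ is smooth and periodic. We have $H_\Gamma\psi=0$. Differentiating \eqref{frame} and \eqref{nf} at $\xi=0$, $E=0$ gives
\[
2\Pi^\Gamma_k\psi+H_\Gamma\psi_k=e^{i\theta_1\cdot x}\varphi(0)L_k\mathbf e,\qquad T_{1,0}(0)(\xi_1L_1+\xi_2L_2)T_{2,0}(0)=\bs\cdot G\xi .
\]
For the constant field $\epsilon$, let $g_\epsilon=\sqrt\epsilon\,g(\sqrt\epsilon\,\cdot)$ be the normalized Gaussian annihilated by $(G\Pi)_1+i(G\Pi)_2$. Then $\sum_k(\Pi_kg_\epsilon)L_k\mathbf e=0$. Each factor $\Pi_k$ applied to $g_\epsilon$ contributes a factor $\sqrt\epsilon$. By the Leibniz rule,
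\[
u=g_\epsilon\psi+\sum_k(\Pi_kg_\epsilon)\psi_k\qquad\text{satisfies}\qquad\|H^\epsilon u\|=\cO(\epsilon).
\]

\noindent\textbf{Step 2: $\mathbf j\not\equiv0$.}
Suppose that $\mathbf j\equiv0$. Then $A^\Gamma=\nabla\arg\psi$ locally on $\{\psi\ne0\}$, which is dense by unique continuation. So $\curl A^\Gamma=0$ and $A^\Gamma=\nabla\alpha$, where $\alpha$ is linear plus periodic. The function $e^{-i\alpha}\psi$ is annihilated by the real operator $-\Delta+V^\Gamma$ and has constant phase on a disc. By unique continuation it is a multiple of a real function.

Thus the conjugation $\mathcal Cw=e^{2i\alpha}\bar w$ maps $\psi$ to a multiple of itself. It therefore preserves the functions of quasi-momentum $\theta_1$. It also commutes with $H_\Gamma$ and anti-commutes with $\Pi^\Gamma$. In a $\mathcal C$-real orthonormal basis of the two-dimensional kernel, the matrices of $2\Pi_1^\Gamma$ and $2\Pi_2^\Gamma$ are then Hermitian and purely imaginary, so both are multiples of $\sigma_2$. Up to a change of basis these matrices are $L_1$ and $L_2$, which are linearly independent by Hypothesis \ref{H}. This is a contradiction.

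\noindent\textbf{Step 3: the shift.}
Fix $t>0$ with $t|\curl\mathbf j|\le1/2$. Let $H_0=H^\epsilon$, and let $H_1$ be the Hamiltonian with the field $\epsilon(1+t\curl\mathbf j)$:
\[
H_1=H_0-\epsilon t\,\mathcal W+\epsilon^2t^2|\mathbf j|^2,\qquad \mathcal W=\mathbf j\cdot(\Pi-A^\Gamma)+(\Pi-A^\Gamma)\cdot\mathbf j .
\]
We have $\|\mathcal Ww\|\le C(\|H_0w\|+\|w\|)$ and $\langle u,\mathcal Wu\rangle\to\int_{\mathbb T}|\mathbf j|^2$ as $\epsilon\to0$. Let $p_k$ be the spectral projection of $H_k$ for $[-c\sqrt\epsilon,c\sqrt\epsilon]$. Since $\|H_ku\|=\cO(\epsilon)$, we get $\|p_ku-u\|=\cO(\sqrt\epsilon)$ and $\|\mathcal W(p_0u-u)\|=\cO(\sqrt\epsilon)$. Hence
\[
\langle H_1p_1u,p_0u\rangle-\langle p_1u,H_0p_0u\rangle=-\epsilon t\int_{\mathbb T}|\mathbf j|^2+o(\epsilon).
\]
So $\|H_0p_0\|$ and $\|H_1p_1\|$ cannot both be $o(\epsilon)$. One of the profiles $B=1$ and $B=1+t\curl\mathbf j$ has the required property.
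\end{proof}

\appendix

\section{A commutation argument.}\label{A-ladder}

Comparing $Q^*Q$ with $QQ^*$ is a classical way to locate Landau levels. Iwatsuka \cite{Iw} used it for fields that are constant at infinity. We need a version which allows a relatively bounded error.

\begin{lemma}\label{L-ladder}
Let $Q$ be closed and densely defined, with the same domain as $Q^*$, and put $P=Q^*Q$. Suppose that for some $0\le a\le1/2$ and $0<c_-\le c_+$,
\begin{equation}\label{A-hyp}
(1-a)\|Qu\|^2+2c_-\|u\|^2\le\|Q^*u\|^2\le(1+a)\|Qu\|^2+2c_+\|u\|^2 .
\end{equation}
Let $T\ge\inf\sigma(P)$ satisfy $aT<c_-$, and put $\beta_\pm=c_\pm\pm aT$. Then:
\begin{enumerate}
\item $\sigma(P)\cap[0,T]\subset\bigcup_{n\ge0}[2n\beta_-,2n\beta_+]$;
\item $0\in\sigma(P)$, and $\sigma(P)$ meets $\mu+[2\beta_-,2\beta_+]$ for every $\mu\in\sigma(P)\cap[0,T]$;
\item the spectrum of $\left(\begin{smallmatrix}0&Q^*\\Q&0\end{smallmatrix}\right)$ is $\{\pm\sqrt\mu:\mu\in\sigma(P)\}$.
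\end{enumerate}
\end{lemma}

\begin{proof}
Put $P'=QQ^*$ and $g_\pm(\mu)=(1\pm a)\mu+2c_\pm$. Then $g_-(P)\le P'\le g_+(P)$ as forms. We claim that
\begin{equation}\label{A-claim}
\text{every }\lambda\in\sigma(P')\text{ lies in }[g_-(\mu),g_+(\mu)]\text{ for some }\mu\in\sigma(P).
\end{equation}
If $\lambda$ lies in no such interval, $\sigma(P)$ splits into two closed parts, on which $g_+\le\lambda-c$ and $g_-\ge\lambda+c$ respectively, for some $c>0$. Decompose $u\in\operatorname{Dom}P'$ accordingly as $u=u_-+u_+$. Both terms are in the common form domain, and
\[
\operatorname{Re}\langle u_+-u_-,(P'-\lambda)u\rangle=\big(\|Q^*u_+\|^2-\lambda\|u_+\|^2\big)-\big(\|Q^*u_-\|^2-\lambda\|u_-\|^2\big)\ge c\|u\|^2 .
\]
So $\lambda\notin\sigma(P')$, which proves \eqref{A-claim}. We also have $g_+^{-1}(P')\le P\le g_-^{-1}(P')$. The same argument therefore shows that $\sigma(P')$ meets $[g_-(\mu),g_+(\mu)]$ for every $\mu\in\sigma(P)$.

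The polar decomposition of $Q$ and the bound $P'\ge2c_-$ give $\sigma(P')=\sigma(P)\setminus\{0\}$. Let $\lambda\in\sigma(P)\cap(0,T]$. The point $\mu$ from \eqref{A-claim} satisfies $\mu\le2T$, and so $\lambda-\mu\in[2\beta_-,2\beta_+]$. We can repeat this step until we reach $0$, which happens after finitely many steps. This proves (1), and also $0\in\sigma(P)$ because $T\ge\inf\sigma(P)$. The rest of (2) follows from the end of the previous paragraph. Finally, the operator in (3) anti-commutes with $\sigma_3$, and its square is $P\oplus P'$.
\end{proof}

\section{A Hall conductance argument.}\label{A-Hall}

The invariant used here is the charge transport of Avron, Seiler and Simon \cite{ASS}. Its independence of the origin and its value on Landau levels are known; we include the short verifications.

\begin{lemma}\label{L-Hall}
Let $\beta_\ell$ be smooth fields which, together with each of their derivatives, are bounded uniformly in $\ell$. Let $P_\ell=\Pi^2-\beta_\ell$, with $\Pi$ the momentum for the field $\beta_\ell$. Suppose that a fixed open interval containing $\mu>0$ avoids all the sets $\sigma(P_\ell)$. Suppose also that $\beta_\ell(x_\ell^\pm+\cdot)$ tends locally uniformly to a constant $m_\pm$, for some points $x^\pm_\ell$. Then $m_-m_+>0$, and there is an integer $n\ge0$ such that $2n|m_\pm|<\mu<2(n+1)|m_\pm|$ for both signs.
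\end{lemma}

\begin{proof}
\textbf{Step 1: the invariant.}
Let $p$ be an orthogonal projection with a continuous kernel satisfying
\begin{equation}\label{B-dec}
|p(x,y)|\le Ce^{-c|x-y|}.
\end{equation}
For $a\in\R^2$, put $\vartheta(x)=(\mathbf 1_{x_1>a_1},\mathbf 1_{x_2>a_2})$ and
\[
\operatorname{Ch}(p)=2\pi i\iiint p(x,y)p(y,z)p(z,x)\,\big(\vartheta(y)-\vartheta(x)\big)\wedge\big(\vartheta(z)-\vartheta(x)\big)\,dx\,dy\,dz .
\]
The integrand is gauge invariant. It vanishes unless both lines $\{x_k=a_k\}$ meet the triangle with vertices $x,y,z$. It is therefore bounded by $Ce^{-c(|x-a|+|y-a|+|z-a|)}$.

The value does not depend on $a$. Indeed, changing $a_1$ changes $\vartheta_1$ by a bounded function $f$ supported in a vertical strip. The wedge product changes by the cyclic sum of $f(x)(\vartheta_2(y)-\vartheta_2(z))$. Each of the three resulting integrals converges absolutely. The first is
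\[
\int f(x)\big[(p\vartheta_2p^2)(x,x)-(p^2\vartheta_2p)(x,x)\big]dx=0,
\]
and the other two equal it by cyclicity. The argument for $a_2$ is the same.

\noindent\textbf{Step 2: constant fields.}
Let $p$ project on the lowest $k$ Landau levels of a constant field $m\ne0$, and let $p'$ project on the highest of them. The triple product of kernels is translation invariant. Integrating over the common translation gives
\[
\operatorname{Ch}(p)=2\pi i\iint p(0,y)p(y,z)p(z,0)\,y\wedge z\,dy\,dz=2\pi i\,[px_1p,px_2p](0,0).
\]
The guiding centers $x_1+\Pi_2/m$ and $x_2-\Pi_1/m$ commute with $\Pi$, and their commutator is $-i/m$. For the truncated harmonic oscillator, $[p\Pi_1p,p\Pi_2p]=im(p-kp')$. Hence $[px_1p,px_2p]=-ikp'/m$. Since $p'(0,0)=|m|/2\pi$, we obtain $\operatorname{Ch}(p)=k\sgn m$. This holds trivially for $k=0$ as well.

\noindent\textbf{Step 3: passage to the limit.}
Let $p_\ell=\mathbf 1_{(-\infty,\mu)}(P_\ell)$. Because the gap is uniform, the Combes--Thomas estimate and local elliptic regularity give \eqref{B-dec} uniformly in $\ell$. Translate by $x_\ell^\pm$ and use the transverse gauge; by Step 1 this does not change $\operatorname{Ch}(p_\ell)$. The operators then converge on the common core $C_0^\infty(\R^2)$ to the constant field operator $\Pi^2-m_\pm$, and so they converge in the strong resolvent sense. It follows that $\mu$ lies in a gap of the limit and that the projections converge strongly \cite[Theorems VIII.24 and VIII.25]{RS}. In particular $m_\pm\ne0$.

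By elliptic regularity the kernels are locally equicontinuous, so they converge pointwise. Dominated convergence and Step 2 show that the same sequence $\operatorname{Ch}(p_\ell)$ tends to $\nu(m_+)$ and to $\nu(m_-)$, where
\[
\nu(m)=1+\Big\lfloor\frac\mu{2m}\Big\rfloor\quad(m>0),\qquad \nu(m)=-\Big\lfloor\frac\mu{2|m|}\Big\rfloor\quad(m<0).
\]
Here we used that the levels of $\Pi^2-m$ are $2n|m|$, with $n\ge0$ if $m>0$ and $n\ge1$ if $m<0$. Thus $\nu(m_+)=\nu(m_-)$. Since $\mu$ is not a level for either field, the lemma follows.
\end{proof}

\end{document}
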